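\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbb P}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\operatorname{ev}}
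\newcommand{\dv}{\operatorname{div}}

\title[The local-relative correspondence beyond maximal contacts]
{The local-relative correspondence beyond maximal contacts:\\ a counterexample and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a smooth divisor in a smooth projective variety $X$. For nef $D$, Wang and You stated an identity between the genus zero relative cycle of $(X,D)$ with $n+1$ relative markings and an orbifold cycle of $\PP(\cO_X(-D)\oplus\cO_X)$ with $n$ orbifold markings. They recently proved a logarithmic version by degeneration. We show that the orbifold identity is false as stated, already for lines and conics tangent to a plane cubic. We give a short proof of the logarithmic identity, for all contact orders and without nefness, in which a canonical connection replaces the degeneration formula. We deduce the orbifold identity when the $n$ remaining contact orders add up to at most one, and a substitute for it that holds for all contact orders.
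\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The local-relative correspondence}

Relative Gromov--Witten theory \cite{Li} counts curves in a smooth projective variety $X$ with prescribed tangency to a smooth divisor $D$. If $D$ is nef, the genus zero invariants with a single point of contact agree, up to an explicit factor, with the local invariants of $\cO_X(-D)$. This was predicted by Takahashi \cite{Tak} and proved by Gathmann \cite{Gat03} for a plane cubic. The general case is due to van Garrel, Graber and Ruddat \cite{vGGR}.

Wang and You proposed an extension to several points of contact. They compactify $\cO_X(-D)$ to a $\PP^1$-bundle and impose tangency along two of its sections. These sections meet, so there are two theories to choose from.
\begin{enumerate}
\item The orbifold theory of multi-root stacks \cite{TY}. It is used in \cite[Theorem 1.3]{WY}, for nef $D$.
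\item The logarithmic theory \cite{Chen,AC,GS}. It is used in \cite[Theorem 1.2]{WY2}, for any smooth $D$.
\end{enumerate}
The two theories differ in general \cite{NR,BNTY}. Both papers of Wang and You degenerate the target and examine the graphs in a degeneration formula. We consider the following questions.

\begin{question}
Can the correspondence be proved without degenerating the target?
\end{question}

\begin{question}
Does the choice between the two theories matter here?
\end{question}

The answer to both is yes. In particular, \cite[Theorem 1.3]{WY} cannot be proved as stated, because it is false. What we prove in full generality is the same identity with the logarithmic cycle in place of the orbifold cycle.

\subsection{Main theorems}

Let $\sigma$ be a section of $\cO_X(D)$ defining $D$. The bundle
\[
\pi:P=\PP(\cO_X(-D)\oplus\cO_X)\to X
\]
has a zero section $X_0$, with normal bundle $\cO_X(-D)$, and a section at infinity $X_\infty$. Their classes satisfy $X_0=X_\infty-\pi^*D$. The graph $X_\sigma$ of $\sigma$ is linearly equivalent to $X_\infty$ and meets it transversely in a copy of $D$. We write $f$ for the fiber class, and regard curve classes of $X$ as classes in $X_0$.

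Fix a curve class $\beta$ and positive integers $\vec k=(k_0,\dots,k_n)$ with sum $d=D\cdot\beta$. Put
\[
K=k_1+\dots+k_n,\qquad \vec k'=(0,k_1,\dots,k_n).
\]
All curves have genus zero. They carry markings $p_0,\dots,p_n$ and $n_0\geq 0$ further interior markings, which we omit from the notation.

Let $\Mb_{\vec k}(X,D)$ be the space of relative stable maps of class $\beta$ with contact orders $\vec k$. For $\star\in\{\mathrm{orb},\log\}$, let $\Mb^\star(P,X_\infty+X_\sigma)$ be the space of orbifold or logarithmic stable maps of class $\beta+Kf$ with contact orders $(0,0),(k_1,k_1),\dots,(k_n,k_n)$. The roots in the orbifold case are large and coprime. These spaces have natural maps $\pi_{\mathrm{rel}}$ and $u$ to $\Mb(X,\beta)\times_{X^n}D^n$, where the fiber product is formed at $p_1,\dots,p_n$. The identity in question is
\begin{equation}\label{eq:main}
\pi_{\mathrm{rel},*}[\Mb_{\vec k}(X,D)]^\vir
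=(-1)^{k_0}u_*\Big([\Mb^\star(P,X_\infty+X_\sigma)]^\vir\cap\ev_0^*X_0\Big)
\end{equation}
in $A_*(\Mb(X,\beta)\times_{X^n}D^n)$.

\begin{theorem}\label{thm:false}
Identity \eqref{eq:main} is false for $\star=\mathrm{orb}$, even when $D$ is very ample. Let $D\subset X=\PP^2$ be a smooth cubic, $H$ the hyperplane class, $n=1$ and $n_0=0$. The degrees of $\frac13\ev_1^*H$ on the two sides are
\[
\begin{array}{c|c|c|c}
\beta&(k_0,k_1)&\text{left side}&\text{right side}\\ \hline
\text{line}&(1,2)&1&-1\\
\text{conic}&(1,5)&1&-7
\end{array}
\]
\end{theorem}

The second row shows that no change of sign repairs the statement. The main theorem, whose proof is the new part, is the following.

\begin{theorem}[{=\cite[Theorem 1.2]{WY2}}]\label{thm:main}
Identity \eqref{eq:main} holds for $\star=\log$, for every smooth divisor $D$ in a smooth projective variety $X$ and all $\beta$, $\vec k$ and $n_0$.
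\end{theorem}

For nef $D$, the divisor $X_\sigma$ can be traded for an Euler class. Let $\mathsf V$ be the vector bundle of rank $K$ whose fiber at a stable map $g:C\to P$ is $H^0(C,g^*\cO(X_\infty)(-p_0))$.

\begin{theorem}\label{thm:nef}
Suppose that $D$ is nef.
\begin{enumerate}
\item For all $\vec k$, the left side of \eqref{eq:main} equals
\[
(-1)^{k_0}u_*\Big([\Mb_{\vec k'}(P,X_\infty)]^\vir\cap e(\mathsf V)\,\ev_0^*X_0\Big),
\]
where the curve class on $P$ is $\beta+Kf$.
\item If $K\leq1$, then \eqref{eq:main} holds for $\star=\mathrm{orb}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm:false} also contradicts \cite[Theorem 1.7]{WY} and the log--orbifold comparison \cite[Corollary 1.4]{WY2}, which is deduced from \cite[Theorem 1.3]{WY}. The computation of the proper Landau--Ginzburg potential in \cite[Section 5]{WY} needs only $K=1$, which Theorem \ref{thm:nef} covers. Corollary \ref{cor:tower} gives a substitute for the reduction to toric bundles in \cite[Theorem 1.8]{WY}.
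\end{remark}

\subsection{The method and earlier work}

A line bundle of degree $\sum k_i$ on a nodal rational curve has a unique connection with residue $-k_i$ at $p_i$. A section satisfies the tangency conditions exactly when it is flat. On the blow-up of $P$ along $X_\infty\cap X_\sigma$, the section $\sigma$ factors as $xw$. The contact conditions make $x$ flat, and $\nabla w$ is Serre dual to a linear form on the obstruction space. So the right side of \eqref{eq:main} is supported where $\sigma$ is flat. By a dimension count it is a multiple of the left side, and the multiple can be read off at a single curve.

The closest earlier proof is that of \cite{WY2}. It degenerates the blown-up pair, passes to expanded targets, proves a vanishing theorem for vertices, evaluates the remaining vertices, and assembles the graphs. The case $K=0$ and disconnected $D$ are treated separately. The first step below, the blow-up, is the one in \cite[Section 2]{WY2}. After it we need no degeneration formula, no sum over graphs and no division into cases. We use no result of \cite{WY} or \cite{WY2}, and the proof of Theorem \ref{thm:main} does not use \cite{vGGR}.

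Several ideas come from elsewhere. Working over the universal target is the method of \cite{ACW,AMW,AW}. Condition \eqref{eq:flat} is a form of Gathmann's description of the relative moduli space \cite{Gat02}. Lemma \ref{lem:vanish} is an elementary linear case of the cosection principle of Kiem and Li \cite{KL}. The way we use it is modeled on the $p$-fields of Chang and Li \cite{CL}; see also \cite{OT}.

\subsection{Future directions}

We do not determine the difference between the orbifold and logarithmic sides for general $K\geq2$. Remark \ref{rem:why} suggests that it is a sum of products of smaller invariants. It is also natural to ask whether the argument extends to negative contact orders, since the connection exists for residues of either sign.

\section{Relative cycles and the universal target}

We work over $\mathbb C$ with rational Chow groups of Artin stacks \cite{Kre}. All our stacks have affine stabilizers. An identity on a stack that is only locally of finite type is to be read on each open substack of finite type. We use excision, homotopy invariance for vector bundle stacks \cite{Kre}, and pushforward along proper morphisms of Deligne--Mumford type \cite[Appendix B]{BS}. Virtual pullback commutes with proper pushforward and flat pullback, and is functorial for compatible obstruction theories; see \cite[Theorems 4.1 and 4.8]{Man}, \cite{KKP}, and \cite[Proposition 2.19]{Biv} for pushforwards in this generality. We write $\Gamma$ and $R\Gamma$ for pushforward along a family of curves, and $\omega$ for its dualizing sheaf.

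Let $\fM$ be the smooth irreducible stack of genus zero prestable curves with our markings. Put $\cA=[\mathbb A^1/\Gm]$. Let $\fA$ be the stack of maps from such curves to $\cA$, that is, of triples $(C,L,s)$ with $L$ a line bundle and $s\in H^0(C,L)$.

For nonnegative integers $\vec a=(a_0,\dots,a_n)$, let $\fG^\circ_{\vec a}\subset\fA$ be the locus where $C$ is smooth and $\dv s=\sum a_ip_i$. It is isomorphic to the stack of smooth marked curves. Its reduced closure $\fG_{\vec a}$ is therefore irreducible of dimension $\dim\fM$.

A smooth divisor $\Delta$ in a smooth variety $V$ defines a smooth map $V\to\cA$ with relative tangent bundle $T_V(-\log\Delta)$. The induced map $\phi_V:\Mb(V)\to\fA$ has a perfect obstruction theory dual to $R\Gamma(T_V(-\log\Delta))$. The following description of the relative cycle is well known.

\begin{proposition}\label{prop:rel}
Let $V$ be projective. The relative and the logarithmic virtual cycles of $(V,\Delta)$ with contact orders $\vec a$ both push forward to
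\[
\phi_V^![\fG_{\vec a}]\in A_*(\phi_V^{-1}\fG_{\vec a}).
\]
\end{proposition}

\begin{proof}
The two pushforwards agree by \cite{AMW}. Let $\mathfrak L$ be the stack of basic prestable logarithmic maps to $\cA$ with contact orders $\vec a$. By \cite{AW}, it is logarithmically smooth, and the logarithmic moduli space is $\Mb(V)\times_\fA\mathfrak L$ with virtual cycle $\phi_V^![\mathfrak L]$. The locus of trivial logarithmic structure is dense in $\mathfrak L$ and is identified with $\fG_{\vec a}^\circ$. It remains to see that $\mathfrak L\to\fA$ is finite.

Locally on the base of a family $(C,L,s)$, write $L$ as a ratio of very ample line bundles. This embeds the curves in the projective completion of $\cO(1,-1)$ over a product of projective spaces, with $(L,s)$ pulled back from the zero section. For such a projective target, forgetting the logarithmic structure is finite by \cite[Theorem 1.2.1]{Chen}.
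\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Reduction to a universal identity}\label{sec:reduction}

We use the following notation.
\begin{itemize}
\item $M=\cO_P(X_\infty)$ and $N=\cO_P(-X_0)$, so that $M\otimes N=\pi^*\cO_X(D)$.
\item $x\in H^0(M)$ and $y\in H^0(N^{-1})$ define $X_\infty$ and $X_0$, and $X_\sigma=\{x=\sigma y\}$.
\item $\widetilde P$ is the blow-up of $P$ along $X_\infty\cap X_\sigma$, with exceptional divisor $E$.
\item $c=\sigma y/x:\widetilde P\to\PP^1$. The strict transforms of $X_\infty$ and $X_\sigma$ are the fibers over $\infty$ and $1$, while $X_0$ lies in the fiber over $0$.
\item $Q=\{c\neq\infty\}=\{\sigma y=cx\}\subset P\times\mathbb A^1$. On $Q$ we have $E=\{x=0\}$.
\end{itemize}
As $x$ and $y$ have no common zero, there is a unique section $w$ of $N$ on $Q$ with
\[
\sigma=xw,\qquad c=yw.
\]
Thus a map to $Q$ consists of a map $g$ to $X$, data $(M,N,x,y,w)$ in which $x$ and $y$ have no common zero, and an isomorphism $(M\otimes N,xw)\cong g^*(\cO_X(D),\sigma)$.

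Logarithmic virtual cycles are preserved by pushforward along logarithmic modifications \cite[Theorem 1.1.1]{AW}. So we may replace $P$ by $\widetilde P$, with contact orders $\vec k'$ along $E$ and zero along the two strict transforms. Then $c$ has degree zero on each curve, and it vanishes identically if $p_0$ maps to $X_0$. Near such curves the target is the smooth pair $(Q,E)$. By Proposition \ref{prop:rel} for $(\widetilde P,E)$, the right side of \eqref{eq:main} is $(-1)^{k_0}u_*\xi$, where
\[
\xi=i^!\phi_Q^![\fG_{\vec k'}]\in A_*(W).
\]
Here $i:X_0\hookrightarrow Q$ is imposed at $p_0$, and $W$ is the space of stable maps to $Q$ over the class $\beta$ with $(C,M,x)\in\fG_{\vec k'}$ and $y(p_0)=0$.

We now remove $X$ from the problem. Let $\fB$ be the stack of $(C,M,x)\in\fG_{\vec k'}$ together with a line bundle $N$ of degree $k_0$. It is smooth over $\fG_{\vec k'}$ and has dimension $\dim\fM-1$. Let $\fW$ parametrize a point of $\fB$, sections
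\[
w\in H^0(C,N),\qquad y\in H^0(C,N^{-1}(-p_0))\subset H^0(C,N^{-1}),
\]
and a contraction $\rho:C\to\bar C$ of marked prestable curves, subject to three open conditions:
\begin{itemize}
\item[(a)] $x$ and $y$ have no common zero;
\item[(b)] $M\otimes N$ has degree zero on every contracted component;
\item[(c)] $M$ has positive degree on every contracted component with fewer than three special points.
\end{itemize}
A contraction is a map preserving the markings with $R\rho_*\cO_C=\cO_{\bar C}$. It extends uniquely to any infinitesimal deformation of $C$, by pushing forward the structure sheaf. So the choice of $\rho$ is \'etale, and $\fW\to\fB$ has a perfect obstruction theory dual to
\[
R\Gamma(N)\oplus R\Gamma(N^{-1}(-p_0)).
\]
This complex has rank $(k_0+1)-k_0=1$. Hence the virtual pullback $[\fW]^\vir$ of $[\fB]$ has dimension $\dim\fM$.

By (b), we have $(M\otimes N,xw)=\rho^*(L,s)$ for a unique pair $(L,s)$ on $\bar C$. This defines
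\[
\fu:\fW\to\fA':=\{\deg L=d,\ s(p_1)=\dots=s(p_n)=0\}\subset\fA.
\]
The map $\fu$ is proper and of Deligne--Mumford type. Indeed, over a family $(\bar C,L,s)$, the data $(\rho,M,x,y)$ form a stable map to $\PP(L^{-1}\oplus\cO_{\bar C})$ in the class of the zero section plus $K$ fibers. The function $yw$ vanishes at $p_0$, hence everywhere. So $w$ exists exactly when $sy=0$, and it is then unique. This equation, the conditions at the markings, and the condition $(C,M,x)\in\fG_{\vec k'}$ are all closed.

Taking $\rho$ to be the stabilization of the map to $X$ identifies $W$ with $\Mb(X,\beta)\times_\fA\fW$. Moreover,
\begin{equation}\label{eq:xi}
\xi=\phi_X^![\fW]^\vir.
\end{equation}
To see this, factor $(M,x):Q\to\cA$ into three smooth maps: forget the map to $X$, then $(w,y)$, then $N$. The first is a base change of $X\to\cA$, and it gives $\phi_X^!$ because $R\rho_*\cO_C=\cO_{\bar C}$. The second has relative tangent bundle $N\oplus N^{-1}$. The third gives the flat pullback from $\fG_{\vec k'}$ to $\fB$. Finally, $i^!$ replaces $R\Gamma(N^{-1})$ by $R\Gamma(N^{-1}(-p_0))$. So \eqref{eq:xi} is the functoriality of virtual pullback.

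It is now enough to prove the following statement, in which $X$ does not appear.

\begin{proposition}\label{prop:univ}
We have $\fu_*[\fW]^\vir=(-1)^{k_0}[\fG_{\vec k}]$ in $A_*(\fA')$.
\end{proposition}

\subsection{Tangency as flatness}

Connections are taken with respect to the derivation $\cO_C\to\Omega_{C/S}\to\omega$.

\begin{lemma}\label{lem:conn}
Let $C\to S$ be a family in $\fM$, and let $L$ be a line bundle of degree $\sum_{i=0}^n a_i$, with $a_i\in\mathbb Z$. There is a unique connection
\[
\nabla:L\to L\otimes\omega(p_0+\dots+p_n)
\]
with residue $-a_i$ at $p_i$. It is compatible with base change and tensor products.
\end{lemma}

\begin{proof}
Two such connections differ by a section of $\Gamma(\omega)=0$. This gives uniqueness and the compatibilities, and lets us construct $\nabla$ \'etale locally on $S$. Write $L=\cO(\sum b_jr_j)$ for disjoint sections $r_j$ avoiding the special points. Since $\sum b_j=\sum a_i$, there is a section $\eta$ of $\omega(\sum r_j+\sum p_i)$ with residues $b_j$ at $r_j$ and $-a_i$ at $p_i$. Then $\nabla=\mathrm d+\eta$ is regular on $L$ at each $r_j$ and has the required residues.
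\end{proof}

On a single curve $C$, flatness is explicit. For a component $Z$ and a point $z\in Z$, let $C_z$ be the fiber over $z$ of the retraction $C\to Z$, and put
\[
a_Z(z)=\sum_{p_i\in C_z}a_i-\deg L|_{C_z}.
\]
These numbers are opposite on the two branches of a node. The residue theorem for $\eta$ shows that $\nabla|_Z$ has residue $-a_Z(z)$ at $z$. If $s|_Z\neq0$, then $\nabla s/s$ is a form on $Z\cong\PP^1$ with at most simple poles and residues $\operatorname{ord}_zs-a_Z(z)$. Therefore $\nabla s=0$ if and only if, for every component $Z$,
\begin{equation}\label{eq:flat}
s|_Z=0\quad\text{or}\quad\dv(s|_Z)=\sum_{z\in Z}a_Z(z)\,z.
\end{equation}
For nonnegative $\vec a$, let $\fF_{\vec a}\subset\fA$ be the closed locus where $\deg L=\sum a_i$ and $\nabla s=0$. It contains $\fG^\circ_{\vec a}$, hence $\fG_{\vec a}$.

\begin{lemma}\label{lem:dim}
The complement of $\fG^\circ_{\vec a}$ in $\fF_{\vec a}$ has dimension less than $\dim\fM$.
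\end{lemma}

\begin{proof}
Pairs $(C,L)$ with $\delta$ nodes form a stack of dimension $\dim\fM-\delta-1$. If $\delta=0$, the complement consists of the triples with $s=0$. If $\delta\geq1$, we must show that the flat sections form a space of dimension at most $\delta$.

Each of the $\delta+1$ components contributes at most one dimension. If the total were $\delta+1$, every component would support a nonzero flat section vanishing on all other components. Then $a_Z(z)$ would be positive on both branches of a node, which is impossible.
\end{proof}

\subsection{The support of the virtual cycle}

\begin{lemma}\label{lem:vanish}
Let $G$ be a line bundle on a family $C\to S$ in $\fM$. Let $S'\to S$ be the space of sections of $G$, with obstruction theory dual to $R\Gamma(G)$. Suppose that $G^{-1}\otimes\omega$ has a section $\theta$ that is not identically zero on any fiber. Then the virtual pullback $A_*(S)\to A_*(S')$ is zero.
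\end{lemma}

\begin{proof}
By Serre duality, $\theta:R^1\Gamma(G)\to R^1\Gamma(\omega)=\cO_S$ is surjective. It defines a linear function on the vector bundle stack $\fE=h^1/h^0(R\Gamma(G))|_{S'}$, whose zero locus $\fE'$ is again a vector bundle stack.

Locally write $R\Gamma(G)=[F^0\xrightarrow{\partial}F^1]$. Then $S'$ is cut out of the total space of $F^0$ by the section $\partial$ of $F^1$, and this section lies in the subbundle $\ker(\theta:F^1\to\cO)$. So the normal cone of $S'\to S$ lies in $\fE'$, and the virtual pullback factors through $A_*(\fE')\to A_*(\fE)$. When both groups are identified with $A_*(S')$, this map is multiplication by $c_1(\cO)=0$.
\end{proof}

On $\fW$, give $M$ the connection attached to $\vec k'$, and give $N$ the one attached to $(k_0,0,\dots,0)$. Their product is the connection attached to $\vec k$. We have
\[
\nabla x=0,\qquad \nabla w\in H^0(N\otimes\omega(p_0)),\qquad \nabla y\in H^0(N^{-1}\otimes\omega).
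\]
The last section has no pole at $p_0$ because $y(p_0)=0$.

\begin{corollary}\label{cor:support}
The cycle $[\fW]^\vir$ restricts to zero on each of the open substacks $\{\nabla w\neq0\}$ and $\{\nabla y\neq0\}$.
\end{corollary}

\begin{proof}
By functoriality, we may form $[\fW]^\vir$ by adding first $w$, then $y$, and then pulling back along an \'etale map. Apply Lemma \ref{lem:vanish} to the second step, with $G=N^{-1}(-p_0)$ and $\theta=\nabla w$. For the other claim, add the sections in the opposite order and take $G=N$ and $\theta=\nabla y$.
\end{proof}

If $\nabla w=0$, then $\rho^*s=xw$ is flat. So is $s$, by \eqref{eq:flat}, since each component of $\bar C$ is a component of $C$ with the same numbers $a_Z(z)$. Hence $\fu_*[\fW]^\vir$ vanishes on $\fA'\setminus\fF_{\vec k}$. Excision and Lemma \ref{lem:dim} now give
\begin{equation}\label{eq:m}
\fu_*[\fW]^\vir=m\,[\fG_{\vec k}]\qquad\text{for some }m\in\mathbb Q.
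\end{equation}

\subsection{The multiplicity}

To find $m$, we restrict all stacks in this subsection to the open locus where $\bar C$ is smooth. There $\fA'$ is a vector bundle of rank $d+1-n$ over the smooth stack of pairs $(\bar C,L)$, and $\fG_{\vec k}$ is a line subbundle.

Over each point of $\fA'$ there is a point of $\fW$ which we call the \emph{comb}. Its curve is $C=\bar C\cup T_1\cup\dots\cup T_n$. The component $\bar C$ maps to the zero section of $\PP(L^{-1}\oplus\cO)$. The tooth $T_i\cong\PP^1$ is a $k_i$-fold cover of the fiber over the $i$-th marking, totally ramified at the node $\nu_i$ and at $p_i$, which lies at infinity. The combs form a smooth closed substack $\fZ\subset\fW$, and $\fZ\to\fA'$ is a gerbe with group $\prod_{i=1}^n\mu_{k_i}$.

\begin{lemma}\label{lem:comb}
If $\bar C$ is smooth and $\nabla y=0$, then the point of $\fW$ is a comb.
\end{lemma}

\begin{proof}
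The curve $C$ is $\bar C$ with contracted trees attached, each carrying at most one marking. On a contracted component, $M\cong N^{-1}$ has nonnegative degree by (a). The degree is positive on the leaves of the trees by (c).

It follows that $\deg N^{-1}|_{\bar C}\leq-k_0$, so $y=0$ on $\bar C$. Also $y=0$ on any contracted component $Z$ that is not a leaf. Indeed, the number $a_Z(z)$ for $N^{-1}$ is negative at a node leading away from $\bar C$, and \eqref{eq:flat} applies.

By (a), the section $x$ can vanish only on leaves, and not at nodes. So $\dv x=\sum_{i\geq1}k_ip_i$ by \eqref{eq:flat}, and the leaves correspond bijectively to $p_1,\dots,p_n$. Each tree is then a chain, and by (c) it consists of its leaf alone. On this leaf, \eqref{eq:flat} shows that $y$ vanishes only at the node.
\end{proof}

By Corollary \ref{cor:support} and excision, $[\fW]^\vir$ is the pushforward of a class $\alpha\in A_*(\fZ)$. Since $\fZ\to\fA'$ is a gerbe, \eqref{eq:m} forces $\alpha=m\,k_1\cdots k_n\,(\fu|_\fZ)^*[\fG_{\vec k}]$.

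Near $\fZ$ we have $(M,x)=(\cO(\sum_{i\geq1}k_ip_i),1)$, so the relevant part of $\fB$ is smooth. Every component of $C$ there meets $\Sigma=a(p_0+\dots+p_n)$. Take $a\gg0$ and allow $w$ and $y$ to have poles along $\Sigma$. This presents a neighborhood of $\fZ$ in $\fW$ as the zero locus, in a smooth stack $\fU$, of a section of
\[
F=\Gamma\big(N(\Sigma)|_\Sigma\big)\oplus\Gamma\big(N^{-1}(\Sigma-p_0)|_\Sigma\big).
\]
The virtual cycle is the localized Euler class of this section. If $\mathcal N$ is the normal bundle of $\fZ$ in $\fU$, the self-intersection formula gives
\begin{equation}\label{eq:self}
e(\mathcal N)\cap\alpha=e(F)\cap[\fZ].
\end{equation}

Take a comb with $s=0$. It has a group $\Gm$ of automorphisms that fix $\bar C$, scale $L$ with some weight $t\neq0$, and rotate the teeth. We restrict \eqref{eq:self} along $B\Gm\to\fZ$, to get an identity in $\mathbb Q[t]$. The class $\alpha$ becomes $m\,k_1\cdots k_n\,t^{d-n}$.

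Put $\tau_i=t/k_i$. The invariant sections $x$ and $y$ identify $N|_{\bar C}$ with $L$ and $N^{-1}|_{T_i}$ with $\cO(k_i\nu_i)$. So $T_i$ has tangent weight $-\tau_i$ at $\nu_i$ and $\tau_i$ at $p_i$. The weights of $F$ are $\pm t$ and positive multiples of the $\tau_i$. Hence $e(F)\neq0$, and $e(\mathcal N)\neq0$ by \eqref{eq:self}. Writing $\mathbb T$ for tangent complexes, we have an equality of virtual representations
\[
\mathcal N-F=(\mathbb T_C\fM-\mathbb T_{\bar C}\fM)+\chi(C,N)+\chi(C,N^{-1}(-p_0))-H^0\big(\bar C,L(-p_1-\dots-p_n)\big).
\]
Let $[b]$ denote the character of weight $b$. The terms living on $\bar C$ give
\[
(d+1)[t]-d[-t]-(d+1-n)[t]=n[t]-d[-t].
\]
The tooth $T_i$ adds $[-\tau_i]-[0]$, from smoothing the node and rotating the tooth. It also adds
\[
\chi(T_i,N(-\nu_i))=-\sum_{j=1}^{k_i}[j\tau_i],\qquad
\chi(T_i,N^{-1}(-\nu_i))=\sum_{j=0}^{k_i-1}[-j\tau_i].
\]
The zero weights cancel, and we obtain
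\[
m\,k_1\cdots k_n\,t^{d-n}=\frac{e(F)}{e(\mathcal N)}
=\frac{(-t)^d}{t^n}\prod_{i=1}^n\frac{k_i!\,\tau_i^{k_i}}{(k_i-1)!\,(-\tau_i)^{k_i}}
=(-1)^{d-K}k_1\cdots k_n\,t^{d-n}.
\]
Thus $m=(-1)^{k_0}$, which proves Proposition \ref{prop:univ}.

\subsection{Conclusion}

We have $\phi_X^{-1}\fA'=\Mb(X,\beta)\times_{X^n}D^n$. In its Chow group, \eqref{eq:xi} and Propositions \ref{prop:univ} and \ref{prop:rel} give
\[
u_*\xi=\phi_X^!\fu_*[\fW]^\vir=(-1)^{k_0}\phi_X^![\fG_{\vec k}]=(-1)^{k_0}\pi_{\mathrm{rel},*}[\Mb_{\vec k}(X,D)]^\vir.
\]
This proves Theorem \ref{thm:main}. \qed

\section{Special cases}

In this section $D$ is nef. Then $X_\infty$ is nef as well, so $M$ is globally generated with $H^1(C,M)=0$ on every genus zero curve mapping to $P$.

\subsection{Nef divisors}

\begin{proof}[Proof of Theorem \ref{thm:nef}(1)]
Let $\xi_P=i^!\phi_P^![\fG_{\vec k'}]$ be the analogue of $\xi$ for the pair $(P,X_\infty)$. The variety $Q\subset P\times\mathbb A^1$ is the zero locus of the section $\sigma y-cx$ of $M$, and both varieties are smooth over $\cA$ through $(M,x)$. By functoriality \cite{KKP,Man}, the cycle $\xi$ is obtained from $\xi_P\times[\mathbb A^1]$ by the localized Euler class of the section $\sigma y-cx$ of $\Gamma(M)$.

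On the support of $\xi_P$ we have $y(p_0)=0$ and $x(p_0)\neq0$. So $\Gamma(M)=\cO\cdot x\oplus\mathsf V$, and the section is $(-c,\sigma y)$. Its first component removes the factor $\mathbb A^1$. Therefore
\begin{equation}\label{eq:twist}
\xi=e_{\mathrm{loc}}(\mathsf V,\sigma y)\cap\xi_P.
\end{equation}
Now push forward and apply Proposition \ref{prop:rel} and Theorem \ref{thm:main}.
\end{proof}

Since $(P,X_\infty)$ is again a smooth nef pair, the formula can be iterated. Put $(P_0,D_0)=(X,D)$. Let $P_{j+1}=\PP(\cO_{P_j}(-D_j)\oplus\cO)$, with section at infinity $D_{j+1}$, and let $\mathsf V_j=\Gamma(\cO(D_{j+1})(-p_j))$. Let $\gamma$ be the curve class of $P_{n+1}$ over $\beta$ with $D_j\cdot\gamma=\sum_{i=j}^nk_i$ for $1\leq j\leq n+1$.

\begin{corollary}\label{cor:tower}
The cycles $[\Mb_{\vec k}(X,D)]^\vir$ and
\[
(-1)^d\,[\Mb(P_{n+1},\gamma)]^\vir\cap\prod_{j=0}^ne(\mathsf V_j)\,\ev_j^*(D_{j+1}-D_j)
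\]
have the same pushforward to $\Mb(X,\beta)$.
\end{corollary}

\begin{proof}
For $j=0,\dots,n$, apply Theorem \ref{thm:nef}(1) to $(P_j,D_j)$ at the marking $p_j$. The factors introduced at earlier steps are pulled back from $\Mb(P_j)$, so the projection formula applies.
\end{proof}

\subsection{The orbifold identity for $K\leq1$}

\begin{proof}[Proof of Theorem \ref{thm:nef}(2)]
If $K=0$, then $M$ is trivial on each curve. A curve meeting $X_0$ thus misses $X_\infty\cup X_\sigma$, and the orbifold and logarithmic theories coincide near it.

Let $K=1$, so that $\vec k'=(0,1)$. By \cite[Theorem Z]{BNR}, the orbifold cycle has the same pushforward as the naive cycle, which imposes the two tangency conditions separately. In our notation, this is the virtual pullback along $\Mb(P)\to\fA\times_\fM\fA$ of the refined product over $\fM$ of two copies of $[\fG_{(0,1)}]$.

Over pairs $(C,L)$ with $L$ nef of degree one, $\fA$ is a vector bundle and $\fG_{(0,1)}$ is the subbundle $\{s(p_1)=0\}$. So the naive cycle is the refined intersection of $[\Mb(P)]^\vir$ with $X_\infty$ and $X_\sigma$ at $p_1$. In the same way, $\phi_P^![\fG_{(0,1)}]$ is its refined intersection with $X_\infty$ at $p_1$.

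On the support of $\xi_P$, the evaluation $\Gamma(M)\to M|_{p_1}$ is surjective and kills $x$. It therefore identifies the line bundle $\mathsf V$ with $M|_{p_1}$, and it takes $\sigma y$ to the equation $(\sigma y-x)(p_1)$ of $X_\sigma$. By \eqref{eq:twist}, applying $i^!$ to the naive cycle gives $\xi$. The claim follows from Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
The case $K=0$ is the theorem of \cite{vGGR}, with a marking at the point of contact. The mechanism is easiest to see there. The section $\nabla\sigma$ of the rank $d$ bundle $\Gamma(\cO(D)\otimes\omega(p_0))$ vanishes exactly on the maps satisfying the tangency condition \eqref{eq:flat}. This bundle is dual to $R^1\Gamma(\cO(-D)(-p_0))$, whose Euler class defines the local theory with the insertion $-D$.
\end{remark}

\section{Computing the counterexample}

We prove Theorem \ref{thm:false}. The argument does not use Theorem \ref{thm:main}. Let $D\subset\PP^2$ be a smooth cubic, $\ell$ the class of a line, and $h=[X_\infty]$. Take $\beta=b\ell$, $k_1=k$ and $k_0=3b-k$. Write $R_{b,k}$ and $O_{b,k}$ for the degrees of $\frac13\ev_1^*H$ on the left and right sides of \eqref{eq:main}, with $\star=\mathrm{orb}$.

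\subsection{Identifying the invariants}

\begin{lemma}\label{lem:R}
We have $R_{1,2}=R_{2,5}=1$.
\end{lemma}

\begin{proof}
The number $R_{b,k}$ is the degree of the virtual cycle over $D$ under $\ev_1$. Take a flex as origin of $D$, and let $p\in D$ be a point that is not torsion. Let $g$ be the stable map underlying a relative map, with $g(p_1)=p$.

Components mapping into $D$ are contracted. So, by \eqref{eq:flat}, the image cycle meets $D$ in $kp+p'$, where $p'=g(p_0)$. The group law determines $p'$ and shows that $p'\neq p$. Exactly one plane curve of degree $b\leq2$ cuts out this divisor. For $b=2$ it is a smooth conic, since otherwise one of its lines would cut out $3p$.

The two markings have distinct images, so stability excludes contracted components, and $g$ is an embedding. Its logarithmic normal bundle has degree zero. Hence the moduli space is smooth of the expected dimension one at $g$, and $\ev_1$ has degree one.
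\end{proof}

Let $\Lambda_{b,k}$ be the one-point local invariant of $\cO_P(-h)^{\oplus2}$ with a point insertion:
\[
\Lambda_{b,k}=\int_{[\Mb_{0,1}(P,\,b\ell+kf)]^\vir}e\big(R^1\Gamma(\cO(-h))\big)^2\,\ev^*[\mathrm{pt}].
\]

\begin{lemma}\label{lem:O}
We have $O_{b,k}=(-1)^{k_0+1}k_0\,\Lambda_{b,k}$.
\end{lemma}

\begin{proof}
The divisors $X_\infty$ and $X_\sigma$ are nef, and $p_1$ has maximal contact $k$ with both. In this situation, \cite[Theorem A]{BNTY} states that the orbifold cycle pushes forward to
\[
(-1)^{2(k-1)}\,\ev_1^*(h^2)\,e\big(R^1\Gamma(\cO(-h))\big)^2\cap[\Mb_{0,2}(P,b\ell+kf)]^\vir.
\]
Now $\frac13Hh^2=[\mathrm{pt}]$ and $X_0\cdot(b\ell+kf)=-k_0$. Apply the divisor equation at $p_0$.
\end{proof}

\subsection{Computation via the mirror theorem}

The total space of $\cO_P(-h)^{\oplus2}$ is a semi-projective toric variety. Let $\lambda$ be the equivariant parameter for scaling its fibers. Its $I$-function, whose nonequivariant form is also used in \cite[Section 5.2]{WY}, is
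\[
I=e^{(H\log v+h\log v_0)/z}\sum_{b,k\geq0}v^bv_0^k\,I_{b,k},
\]
\[
I_{b,k}=\frac{\prod_{a=0}^{k-1}(\lambda-h-az)^2}{\prod_{a=1}^b(H+az)^3\prod_{a=1}^k(h+az)}\cdot
\frac{\prod_{a\leq0}(h-3H+az)}{\prod_{a\leq k-3b}(h-3H+az)}.
\]
Each $I_{b,k}$ is homogeneous of degree zero. For $k\geq1$ it is divisible by $(\lambda-h)^2$, so it is $O(z^{-2})$. The terms with $k=0$ add up to $1+(h-3H)G/z+O(z^{-2})$, where
\[
G=\sum_{b\geq1}(-1)^{b-1}\frac{(3b-1)!}{b!^3}v^b=2v-15v^2+\cdots.
\]
The toric mirror theorem \cite{CCIT} therefore says that $I$ equals
\[
J=e^{(H\log q+h\log q_0)/z}\Big(1+(\lambda-h)^2\sum_{(b,k)\neq0}\sum_\alpha q^bq_0^k
\Big\langle\frac{\gamma_\alpha}{z(z-\psi)}\Big\rangle_{b\ell+kf}\gamma^\alpha\Big)
\]
under $q=ve^{-3G}$ and $q_0=v_0e^G$. Here $\{\gamma_\alpha\}$ and $\{\gamma^\alpha\}$ are Poincar\'e dual bases of $H^*(P)$, and the brackets are equivariant local invariants. Setting $H=h=0$ and taking the coefficient of $\lambda^2/z^2$ gives
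\[
\sum_{b\geq0,\,k\geq1}\Lambda_{b,k}\,q^bq_0^k=\sum_{b\geq0}\ \sum_{k\geq\max(1,3b)}\frac{(k-1)!}{k\,b!^3\,(k-3b)!}\,v^bv_0^k.
\]
Inverting the mirror map, we find $v=q+6q^2+\cdots$ and $e^{-G}=1-2q+5q^2+\cdots$. Hence $\Lambda_{0,1}=1$ and $\Lambda_{1,1}=-2$, while
\[
\Lambda_{1,2}=[q]\,\tfrac14e^{-2G}=-1,\qquad
\Lambda_{2,5}=[q^2]\big(\tfrac1{25}+\tfrac{12}5v\big)e^{-5G}=\tfrac{13}5-\tfrac{48}5=-7.
\]
Lemma \ref{lem:O} gives $O_{1,2}=-1$ and $O_{2,5}=-7$. Together with Lemma \ref{lem:R}, this proves Theorem \ref{thm:false}. \qed

\begin{remark}
Here are two checks. First, $O_{1,1}=4$ is the number of lines through a general point of $D$ that are tangent to $D$ elsewhere, as Theorem \ref{thm:nef}(2) requires.

Second, $\Lambda_{1,2}$ can be found without the mirror theorem, by virtual localization \cite{GP}. Let $\Gm$ scale the fibers of $P$, with weight $t$ normal to $X_0$. As in \cite{FP}, give one copy of $\cO(-h)$ weight zero on $X_0$ and the other weight zero on $X_\infty$. Place the point on $X_\infty$.

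A fixed curve containing two copies of a fiber has a trivial obstruction factor and contributes zero. The other fixed curves consist of a double cover of the fiber through the point, attached to a line of a pencil in $X_0$. On this pencil, $\psi$ has degree $1$ and the rank two bundle $R^1\Gamma(\cO(-3))$ has degree $-3$. The point class, the gluing at the node and the cover contribute $(-t)\cdot t\cdot(-t^2/4)/(t^4/4)=1$. So
\[
\Lambda_{1,2}=\frac12\int_{\PP^1}\frac{t^2-3t\psi}{t/2-\psi}=-1.
\]
\end{remark}

\begin{remark}\label{rem:why}
The following explanation is not needed for the proof. For $(b,k)=(1,2)$, the orbifold space contains maps in which $p_1$ lies on a component contracted to $X_\infty\cap X_\sigma$. This component joins two curves of classes $f$ and $\ell+f$, each with contact $(1,1)$. Such configurations are the known source of the difference between naive and logarithmic invariants \cite{NR}. The product $\Lambda_{0,1}\Lambda_{1,1}=-2$ is exactly the gap between $\Lambda_{1,2}=-1$ and the value $1$ that \eqref{eq:main} would require. In the degeneration of \cite{WY}, the corresponding graph has a vertex carrying $p_1$ and two edges, and such graphs are discarded in \cite[Lemma 3.9]{WY}.
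\end{remark}

\end{document}
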